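\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The optimal tail of stable sample compression schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the largest probability with which a stable sample compression scheme of size $k$, trained on $n$ points, has risk greater than $\varepsilon$. For all $2\le k<n$ and $k/n\le\varepsilon<1$ it is of order $\sqrt{1+k(1-\varepsilon)}\binom nk\varepsilon^k(1-\varepsilon)^{n-k}$. The new half of this statement is the lower bound. It shows that the binomial tail, which is exact for convex scenario programs, fails for stable schemes by an unbounded factor. We also consider risk bounds that depend on the observed size of the compression set, and show that the linear program of Campi and Garatti gives the worst failure probability of every such bound up to an absolute constant factor. The proofs combine a recursive construction of subcube partitions with a stable rule that guesses the exact size of a sample while storing about half of it.
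\end{abstract}

\section{Introduction}
Sample compression measures the complexity of a learning algorithm by the number of observations needed to reproduce its output. For a general scheme of size $k$ the risk can be of order $k\log(n/k)/n$ \cite{FW}. Many natural schemes, including the hard margin SVM, are also \emph{stable}: deleting an observation that was not stored does not change what is stored. It is natural to ask what stability alone implies about the distribution of the risk.

Zhivotovskiy \cite{Zh} proved that, with probability at least $1-\delta$, the risk of a stable scheme is $O(k\log(1/\delta)/n)$. For the smaller family of homogeneous schemes he obtained $O((k+\log(1/\delta))/n)$. Bousquet, Hanneke, Moran and Zhivotovskiy \cite{BHMZ} extended the second bound to all stable schemes, which settled the rate. Later work concerns the constants and the dependence on the observed size of the compression set; see Hanneke and Kontorovich \cite{HK}, Campi and Garatti \cite{CG23,GC25,GC26} and Berger \cite{Be}. Paccagnan and Tirlea \cite{PT} showed that one particular size-dependent bound from \cite{CG23} is attained by a scheme built from order statistics.

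Exact answers are known under additional structure. The probability that the risk exceeds $\varepsilon$ is at most $P(\Bin(n,\varepsilon)<k)$ for convex scenario programs in $k$ variables \cite{CG08} and for proper projective boundary schemes of size $k$ \cite{Ca}, and this value is attained. For so-called ordered rules, an exact bound in terms of uniform order statistics is given in \cite{Found}.

For general stable schemes of size $k$ a gap remains. The known upper bounds have the size of the Chernoff estimate of the binomial tail, while the examples known to us give no more than the binomial tail itself. The ratio of the two is unbounded. We show that the Chernoff estimate is the correct one.

\subsection*{Main contributions of the paper}
\begin{itemize}
\item We obtain the optimal form of the deviation bound for stable schemes in \cite{Zh}. Theorem \ref{main} gives the worst tail probability, up to an absolute factor, for the whole range of $n$, $k$ and $\varepsilon$, with no assumption besides stability. Its upper half follows from earlier work and its lower half is new.
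\item We prove the corresponding result for every bound that depends on the observed size of the compression set (Theorem \ref{post}).
\item We deduce that no constant multiple of the binomial tail is valid for all stable schemes, even if $k$ is replaced by $k+o(\sqrt k)$ (Section \ref{appl}).
\end{itemize}

\section{Notation}
We work in realizable classification. There are a class $\F$ of functions $\X\to\{1,-1\}$, a target $f^*\in\F$ and a distribution on $\X$. The risk of $f$ is $R(f)=P(f(X)\ne f^*(X))$. A sample is a finite multiset of pairs $(x,f^*(x))$, and $S_n$ is an i.i.d.\ sample of size $n$. All maps are assumed measurable; our examples have finite $\X$. The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide positive absolute constants, and $\wedge$, $\vee$ denote minimum and maximum. We write
\[
b(N,p,x)=\binom Nx p^x(1-p)^{N-x},\qquad \kl(a,p)=a\ln\frac ap+(1-a)\ln\frac{1-a}{1-p}.
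\]
The following standard estimates are used throughout.

\begin{lemma}\label{binom}
Let $N\ge1$, $0<p<1$ and $v=Np(1-p)$. Then
\[
(1+12v)^{-1/2}\le\max_x b(N,p,x)\lesssim(1+v)^{-1/2}.
\]
If $x\in\{0,\dots,N\}$ and $|x-Np|\le C\sqrt v$, then $b(N,p,x)\ge c(1+v)^{-1/2}$, where $c>0$ depends only on $C$.
\end{lemma}
\begin{proof}
The upper bound is a classical consequence of Stirling's formula. Adding an independent uniform variable on $[0,1]$ to the binomial variable gives variance $v+1/12$ and a density bounded by $\max_xb$. Such a density has variance at least $1/(12\max_xb^2)$, which proves the lower bound. Finally,
\begin{equation}\label{tilt}
b(N,p,x)=b(N,x/N,x)\,e^{-N\kl(x/N,p)}.
\end{equation}
Here $N\kl(x/N,p)\le(x-Np)^2/v$, and $x$ is a mode of $\Bin(N,x/N)$, whose variance is at most $v+|x-Np|$.
\end{proof}

\section{Stability and the tail of the risk}

\begin{definition}[Stable compression scheme \cite{FW,Zh}]
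A compression scheme consists of maps $\kappa$ and $\rho$ such that, for every sample $S$, we have $\kappa(S)\subseteq S$ and the classifier $\rho(\kappa(S))$ makes no error on $S$. The set $\kappa(S)$ may be empty. The scheme has \emph{size $k$} if $|\kappa(S)|\le k$ for every sample $S$. It is \emph{stable} if $\kappa(S')=\kappa(S)$ whenever $\kappa(S)\subseteq S'\subseteq S$.
\end{definition}

Put $\hat f_n=\rho(\kappa(S_n))$ and
\[
T(n,k,\varepsilon)=\sup P\big(R(\hat f_n)>\varepsilon\big),
\]
where the supremum is over all realizable problems and all stable schemes of size $k$. The best known upper bounds rest on the next lemma. We include its short proof.

\begin{lemma}[see \cite{CG23,Be,PT}]\label{sub}
For a stable scheme let $\pi_N=P(|\kappa(S_N)|\le j,\ R(\hat f_N)>\varepsilon)$, where $0<\varepsilon<1$. Then, for $j\le N\le n$,
\[
\frac{\pi_n}{b(n,\varepsilon,j)}\le\frac{\pi_N}{b(N,\varepsilon,j)}.
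\]
The same holds with $|\kappa(S_N)|=j$ in the definition of $\pi_N$.
\end{lemma}
\begin{proof}
Choose $N$ of the $n$ observations uniformly at random. Given a sample in the event defining $\pi_n$, they include $\kappa(S_n)$ with probability at least $\binom Nj/\binom nj$. In that case they have the same compression set, so their classifier has risk above $\varepsilon$ and is correct on the other $n-N$ observations. Hence $\pi_n\binom Nj/\binom nj\le\pi_N(1-\varepsilon)^{n-N}$.
\end{proof}

Our main result says that no argument can improve on this by more than a constant factor.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $2\le k<n$ and $k/n\le\varepsilon<1$,
\[
c\sqrt{1+k(1-\varepsilon)}\;b(n,\varepsilon,k)\ \le\ T(n,k,\varepsilon)\ \le\ \sqrt{1+12k(1-\varepsilon)}\;b(n,\varepsilon,k).
\]
For $\varepsilon<k/n$ we have $T(n,k,\varepsilon)\simeq1$.
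\end{theorem}

For the upper bound, apply Lemma \ref{sub} with $j=k$, $N=\lfloor k/\varepsilon\rfloor$ and $\pi_N\le1$. The integer $k$ is a mode of $\Bin(N,\varepsilon)$, whose variance is at most $k(1-\varepsilon)$, so Lemma \ref{binom} applies. The last claim follows by monotonicity from the lower bound at $\varepsilon=k/n$. The next two sections prove the lower bound.

\section{Probes with a prescribed value}\label{probes}

\begin{definition}[Probe]
A \emph{probe} on a finite ground set $\Omega$ assigns to each $S\subseteq\Omega$ a set $U(S)\subseteq\Omega$, the elements that it \emph{reads}, in such a way that
\[
S'\cap U(S)=S\cap U(S)\quad\text{implies}\quad U(S')=U(S).
\]
The families $\{S':S'\cap U(S)=S\cap U(S)\}$ are its \emph{cells}. A probe may depend on a random seed independent of $S$; it must then have this property for every seed.
\end{definition}

Thus a probe is a partition of the cube $2^\Omega$ into subcubes. It defines a stable scheme for $f^*\equiv1$: store $S\cap U(S)$ and err exactly on $U(S)\setminus S$. We want many cells that read the same number of elements and find the same number of points of $S$. Such cells form a weakly cross-intersecting set-pair system in the sense of Tuza \cite{Tu}. Cyclic constructions give more of them than decision trees do \cite{Tu,KNPV}. For example, on $\Z/3\Z$ the three subcubes $\{i\in S,\ i+1\notin S\}$ are disjoint, whereas a decision tree has at most two leaves that read two elements and find one. A set-pair system is not yet a compression scheme, since a scheme must also handle every other sample within its size. We therefore keep track of all the cells.

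Fix an integer $g\ge2$. In this section and in Lemma \ref{scheme}, the set $S$ contains each element independently with probability $1/g$. No constant depends on $g$. The \emph{length} of a probe is $\ell=|U|/g$, its \emph{weight} is $w=|S\cap U|$, and its \emph{value} is $(\ell,w)$. It has \emph{budget} $F$ if $|\Omega|\le gF$ and $w\le F$ for every $S$ and every seed. We use three facts.

\begin{itemize}
\item[(a)] A probe may be followed by a second probe on unread elements, chosen according to the cell of the first. The result is a probe, and the values add. If the two stages use fixed disjoint ground sets, the budgets add too.
\item[(b)] A probe of budget $F$ satisfies $\E(w-\ell)^2\le F$. Indeed, given the seed and the cell, the unread elements keep their distribution. So $w-\ell$ is a conditional expectation of $|S|-|\Omega|/g$.
\item[(c)] A \emph{scan of length $\ell$ with cap $F$} reads $g\ell$ fixed elements in order, and stops early if it has found $F$ points of $S$. It is \emph{complete} if it finds fewer than $F$. For $x<F$ it has value $(\ell,x)$ with probability $b(g\ell,1/g,x)$. It is incomplete with probability at most $e^{\ell}2^{-F}$, by Markov's inequality for $2^{\Bin(g\ell,1/g)}$.
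\end{itemize}

The main step will read all but one of $L$ blocks. The next lemma is used to make the different choices of the omitted block exclude each other. Its proof uses the binary digit function from the stepping-up method in Ramsey theory \cite{EHR}.

A \emph{punctured word} consists of a position $i\in\{0,\dots,L-1\}$ and a letter at each other position, with no letter occurring more than six times. The alphabet is any totally ordered set.

\begin{lemma}\label{color}
Let $L=2^s$. The punctured words can be colored with $2(s+1)^5$ colors so that the following holds. If a word $y$ has $y_i=y_j$ with $i\ne j$, and deleting $y_i$ or $y_j$ gives punctured words, then these two have different colors.
\end{lemma}
\begin{proof}
For positions $p<p'$ let $d(p,p')\in\{1,\dots,s\}$ be the highest binary digit in which they differ. If $p<p'<p''$, then $d(p,p')\ne d(p',p'')$, and $d(p,p'')$ is the larger of the two. To a set $A=\{p_1<\dots<p_r\}$ attach the sequence $d(p_1,p_2),\dots,d(p_{r-1},p_r)$. Let $\phi(A)$ be the integer with these digits in base $s+1$, with $\phi(A)=0$ if $r\le1$. For $r\le6$ we have $\phi(A)<(s+1)^5$.

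The color has two components. The first is the parity of the missing position plus the number of inversions among the letters. The second is the sum over all letters of $\phi(\text{positions of the letter})$, modulo $(s+1)^5$.

Let $i<j$, and let $A=\{p_1<\dots<p_r\}$ be the positions of the letter $y_i=y_j$ in $y$. Suppose that no element of $A$ lies strictly between $i$ and $j$. To pass from one punctured word to the other, we move this letter across $j-i-1$ letters different from it, while the missing position changes by $j-i$. So the first component changes.

Otherwise $i=p_a$ and $j=p_{a'}$ with $a'\ge a+2$. Removing $p_a$ deletes entry $a-1$ or entry $a$ from the sequence of $A$. Removing $p_{a'}$ deletes entry $a'-1$ or entry $a'$, which comes later. Adjacent entries are distinct, so the two resulting sequences differ at the place of the earlier deletion. Hence $\phi(A\setminus\{i\})\ne\phi(A\setminus\{j\})$. The other letters do not move, so the second component changes.
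\end{proof}

A scan of length $m^2$ takes any given value with probability $O(1/m)$. We now replace this by a constant, with a budget of the same order.

\begin{lemma}\label{hit}
There are absolute constants $q>0$ and $K\in\{2,3,\dots\}$ with the following property. For every $m\in\{1,K,K^2,\dots\}$ and every integer $c$ with $|c-m^2|\le m$, some probe of budget $7m^2$ has value $(m^2,c)$ with probability at least $q$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a large integer and put
\[
z=2^\lambda,\quad W=z^4,\quad L=z^5,\quad q=z^{-15/4},\quad H=3\lambda^2W,\quad K=\lceil2\sqrt{LH}\rceil.
\]
In this proof the implicit constants do not depend on $\lambda$, and $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in $m$ and $g$. For $m=1$, a scan of length $1$ with cap $7$ works by Lemma \ref{binom}. Assume the claim for $m$. Put $M=Km$ and fix $c$ with $|c-M^2|\le M$.

\emph{Step 1. Reaching a lattice.} For each residue $r$ modulo $m$ we define a probe $A_r$. It runs at most $W$ rounds, each with a fresh ground set and seed. In a round, choose $c'\in\{m^2,\dots,m^2+m-1\}$ so that the weight accumulated so far plus $c'$ is congruent to $r$. Run the probe for the value $(m^2,c')$, and stop if it takes this value. Otherwise scan fewer than $gm^2$ further elements, with cap $\lambda^2m^2$, so as to make the accumulated length a multiple of $m^2$.

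The budget of $A_r$ is $W(7+\lambda^2)m^2\le2\lambda^2Wm^2$. Call $A_r$ \emph{aligned} if its value lies in $m^2\Z\times(r+m\Z)$. This holds if some round succeeds and all scans are complete. So it fails with probability at most $e^{-qW}+We2^{-\lambda^2}=o(1/L)$. We place all the $A_r$ on one ground set.

\emph{Step 2. Blocks.} A \emph{block} draws $I$ uniformly from $\{W+1,\dots,2W\}$ and runs a scan of length $Im^2$ with cap $\lambda^2Wm^2$. If the scan has weight $x$, the block then runs $A_{-x}$ on a disjoint ground set. Its budget is $Hm^2$. It is \emph{good} if the scan is complete and $A_{-x}$ is aligned. This has probability $1-o(1/L)$, and a good block has its value in $m^2\Z\times m\Z$.

Given a residue $r$ and the value of $A_r$, the value of a good block that uses $A_r$ determines both $I$ and $x$. Summing over $r$ and using Lemma \ref{binom}, we get for every $y$
\[
P(\text{the block is good and has value }y)\lesssim m\cdot\frac1W\cdot\frac1{\sqrt{Wm^2}}=z^{-6}.
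\]
Take $L$ independent blocks on disjoint ground sets, with values $y_0,\dots,y_{L-1}$. Since $L^7(z^{-6})^6=1/z$, with probability $1-o(1)$ they are all good and no value occurs seven times.

\emph{Step 3. Omitting one block.} Write $\sum_{j\ne i}y_j=(\ell_im^2,w_i)$ and $t_i=\lfloor\ell_i/H\rfloor\in\{0,\dots,L-1\}$. Every block has length at most $Hm^2$, so
\begin{equation}\label{close}
|t_i-t_j|\le1\quad\text{for all }i,j.
\end{equation}
Draw $I_0$ uniformly from $\{0,\dots,2H\}$. For $0\le t<L$, let $C_t$ be a scan of length $(K^2-Ht-I_0)m^2$ with cap $3M^2$, followed by $A_{c-x}$, where $x$ is the weight of the scan. The prescribed length lies in $[M^2/2,M^2]$. All the $C_t$ use the same seed and the same ground set. This set has at most $g(M^2+Hm^2)$ elements and is disjoint from the blocks.

Let $U_i$ run all blocks except block $i$, and then run $C_{t_i}$. Draw independently a uniform color from Lemma \ref{color}, the letters being the possible block values, and a uniform parity. Let $E_i$ be the event that
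\begin{itemize}
\item[(i)] the blocks $j\ne i$ are good, and no value occurs seven times among them;
\item[(ii)] the punctured word $(y_j)_{j\ne i}$ has the drawn color, and $t_i$ has the drawn parity;
\item[(iii)] $U_i$ has value $(M^2,c)$.
\end{itemize}
For a fixed seed, $E_i$ is a union of cells of $U_i$.

The events $E_i$ are disjoint. Suppose that $E_i$ and $E_j$ both hold with $i\ne j$. By \eqref{close} and the parity condition, $t_i=t_j$, so $U_i$ and $U_j$ end with the same probe. Condition (iii) then gives $y_i=y_j$. By Lemma \ref{color} the two colors differ, contradicting (ii).

Define $U=U_i$ on $E_i$, and $U=\bigcup_iU_i$ if no $E_i$ holds. This is a probe. In the first case, a set that agrees with $S$ on $U(S)$ also belongs to $E_i$. In the second, it lies in the same cell of every $U_i$, and so belongs to no $E_i$. The ground set has at most $g((L+1)Hm^2+M^2)\le2gM^2$ elements. By \eqref{close}, at most two of the $C_t$ are run on any given $S$. Hence the weight never exceeds
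\[
LHm^2+2(3M^2+Hm^2)\le7M^2.
\]

\emph{Step 4. The probability of success.} Fix $i$. By (b), $\E(w_i-\ell_im^2)^2\le LHm^2\le M^2/4$. So, with probability at least $1/2$, condition (i) holds and $|w_i-\ell_im^2|\le M$. Condition on such an outcome of the blocks $j\ne i$. Then $\ell_i$ is an integer and $m$ divides $w_i$. Condition (ii) now has probability $\frac14(5\lambda+1)^{-5}$ and is independent of (iii).

Fix a residue $r$. By Step 1 and (b), with probability at least $1/2$ the final probe $A_r$ is aligned and its value $(am^2,w)$ satisfies $|w-am^2|\le M$. Here $a\in\{0,\dots,H\}$. Given this value, consider the event that
\[
I_0=\ell_i-Ht_i+a\qquad\text{and the scan in }C_{t_i}\text{ has weight }x=c-w_i-w.
\]
The required $I_0$ lies in $\{0,\dots,2H\}$. The required $x$ is within $3M$ of the length of the scan, and is below its cap. By Lemma \ref{binom}, the event has probability $\gtrsim1/(HM)$. On it $c-x\equiv r$ modulo $m$, so $C_{t_i}$ does run $A_r$, and (iii) holds.

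Different $r$ give different residues of $x$, and hence disjoint events. Therefore $P(E_i)\gtrsim\lambda^{-5}m/(HM)$, and
\[
P\big(U\text{ has value }(M^2,c)\big)\ge\sum_iP(E_i)\gtrsim\frac{L}{\lambda^5HK}\gtrsim\lambda^{-8}z^{-7/2}.
\]
This exceeds $q=z^{-15/4}$ when $\lambda$ is a sufficiently large absolute constant, which completes the induction.
\end{proof}

\section{From probes to schemes of bounded size}

The probe of Lemma \ref{hit} stores about $m^2$ points when it succeeds, but up to $7m^2$ when it fails. We need exactly $k$ points on success and at most $k$ on failure. Even one wasted point is too many, because $b(n,\varepsilon,k)/b(n,\varepsilon,k-1)$ is unbounded. Two devices remove this excess.

The first is a Tur\'an system. Color an ordered finite set with two colors, and let $r\ge2$. Call an $r$-subset \emph{marked} if its two smallest elements have the same color. Every set of $r+1$ elements contains a marked $r$-subset: two of its three smallest elements have the same color, and we delete the third. Fix a list of the marked $r$-subsets. Let $\tau_r(A)$ be the first of them contained in $A$, and let $\tau_r(A)=A$ if there is none. Then $\tau_r$ is stable and $|\tau_r(A)|\le r$. Under a uniformly random coloring, a given $r$-set is unmarked with probability $1/2$.

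The second device gives random scores to all subsets of size about $k/2$ and stores the best one present in the sample. With constant probability, its score reveals the exact number of sample points. The rest of the storage is then free for a failed probe. The idea is related to the approximation of majority by a random DNF of small width \cite{OW}.

Below $f^*\equiv1$, and repetitions in a sample are ignored, so samples are sets.

\begin{lemma}\label{scheme}
Let $k\ge2$, and let $m$ be either $0$ or a power of $K$ with $14m^2\le k$. On a domain of $g(k+6m^2)$ points there are a stable scheme of size $k$ and a family $\B$ of $k$-sets with the following properties. For $B\in\B$, the classifier $\rho(B)$ errs on a set $V_B$ of exactly $(g-1)k$ points, and $\kappa(S)=B$ whenever $B\subseteq S$ and $S\cap V_B=\emptyset$. Moreover,
\begin{equation}\label{count}
|\B|\,g^{-k}(1-1/g)^{(g-1)k}\gtrsim\frac{m\vee1}{\sqrt k}.
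\end{equation}
\end{lemma}
\begin{proof}
If $m=0$, take $\kappa=\tau_k$, with a coloring that leaves at least half of the $k$-sets unmarked. Let $\B$ consist of these sets. Let $\rho(B)$ err on the complement of $B$ if $B\in\B$, and nowhere otherwise. The left side of \eqref{count} is at least $b(gk,1/g,k)/2\gtrsim k^{-1/2}$.

Now let $m\ge1$. Split the domain into a set $\Omega_0$ of $g(k-m^2)$ points and a set $\Omega_1$ of $7gm^2$ points. Put $h=\lfloor k/2\rfloor$. Call an integer $x$ \emph{admissible} if $|x-(k-m^2)|\le m$; then $h+2\le x\le k$. For each admissible $x$, place on $\Omega_1$ a probe $U_x$ from Lemma \ref{hit} for the value $(m^2,k-x)$, and define
\[
\Delta_x=\Big[\tbinom xh^{-1},\ \tfrac32\tbinom xh^{-1}\Big).
\]
These intervals are disjoint, since $\binom{x+1}h/\binom xh\ge k/(k-h)\ge3/2$ for $h\le x<k$. Give the $h$-subsets of $\Omega_0$ independent standard exponential scores, and color $\Omega_0$ at random.

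\emph{Step 1. The scheme.} Define $\kappa(S)$ as follows.
\begin{enumerate}
\item If $|S\cap\Omega_0|<h$, return $\emptyset$. Otherwise let $Q$ be the $h$-subset of $S\cap\Omega_0$ with the smallest score.
\item If this score lies in no $\Delta_x$, return $Q$. Otherwise it lies in exactly one $\Delta_x$; put $U=U_x(S\cap\Omega_1)$.
\item If the value of this probe is not $(m^2,k-x)$, return $Q\cup(S\cap U)$.
\item Otherwise return $Q\cup(S\cap U)\cup\tau_{x-h}\big((S\cap\Omega_0)\setminus Q\big)$.
\end{enumerate}
Line 3 returns at most $h+7m^2\le k$ points. Line 4 returns at most $h+(k-x)+(x-h)=k$ points.

Let $\kappa(S)\subseteq S'\subseteq S$. If $S$ stops in line 1, so does $S'$. Otherwise $Q\subseteq S'$, and $Q$ still has the smallest score. If the probe is run, then $S'\cap U=S\cap U$, so its outcome is unchanged. Finally, $\tau_{x-h}$ is stable. Thus $S'$ stops in the same line with the same output, and $\kappa$ is stable.

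Put $V(S)=(\Omega_0\cup U)\setminus S$ if line 4 is reached and $(S\cap\Omega_0)\setminus Q$ contains no marked $(x-h)$-set. In this case $\kappa(S)=S\cap(\Omega_0\cup U)$. Put $V(S)=\emptyset$ in all other cases. Then $V(S)\cap S=\emptyset$, and $V(S)=V(\kappa(S))$ by the previous paragraph. So we obtain a compression scheme by letting $\rho(B)$ equal $-1$ exactly on $V_B=V(B)$.

\emph{Step 2. Counting.} Let $G$ be the event that $x=|S\cap\Omega_0|$ is admissible, the smallest score lies in $\Delta_x$, the probe $U_x$ has value $(m^2,k-x)$, and $(S\cap\Omega_0)\setminus Q$ is unmarked. The first condition has probability $\gtrsim m/\sqrt k$ by Lemma \ref{binom}. Given $S\cap\Omega_0$, the smallest score is exponential with rate $\binom xh$. Hence
\[
P(G)\gtrsim\frac m{\sqrt k}\cdot(e^{-1}-e^{-3/2})\cdot q\cdot\frac12.
\]
Fix distinct scores, a coloring and seeds for which this bound still holds, and let $\B=\{\kappa(S):S\in G\}$.

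For $S\in G$, the set $B=\kappa(S)$ has $k$ points and $B\cup V_B=\Omega_0\cup U$ has $gk$ points. Every $S'$ with $B\subseteq S'$ and $S'\cap V_B=\emptyset$ agrees with $S$ on $\Omega_0\cup U$, so $\kappa(S')=B$. These events cover $G$, and each has probability $g^{-k}(1-1/g)^{(g-1)k}$. This proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $m$ be the largest element of $\{0,1,K,K^2,\dots\}$ with $14m^2\le k(1-\varepsilon)$. Then $m\vee1\gtrsim\sqrt{1+k(1-\varepsilon)}$. Let $D$ be the largest integer smaller than $(g-1)k/\varepsilon$. Since $k+6m^2<k/\varepsilon$, for large $g$ we can enlarge the domain of Lemma \ref{scheme} to $D$ points. The scheme ignores the new points and labels them correctly.

Take the uniform distribution. Every $\rho(B)$ with $B\in\B$ has risk $(g-1)k/D>\varepsilon$. We have $\kappa(S_n)=B$ if each point of $B$ is drawn once and the other $n-k$ observations avoid $B\cup V_B$. Therefore
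\[
T(n,k,\varepsilon)\ge|\B|\,\frac{n!}{(n-k)!}\,D^{-k}\Big(1-\frac{gk}D\Big)^{n-k}.
\]
Insert \eqref{count} and let $g\to\infty$, so that $g/D\to\varepsilon/k$. We obtain
\[
T(n,k,\varepsilon)\gtrsim(m\vee1)\,\frac{k!\,e^k}{k^k\sqrt k}\,b(n,\varepsilon,k)\ge(m\vee1)\,b(n,\varepsilon,k).\qedhere
\]
\end{proof}

\begin{remark}
The example extends to a class of VC dimension $k$. Add $k$ points of probability zero, on which the functions in $\F$ take all sign patterns. If a sample has negative labels, store the negative examples and predict $-1$ only on them. Otherwise use the scheme above.
\end{remark}

\begin{remark}
The case $k=1$ is different: $T(n,1,\varepsilon)=(1-\varepsilon)^n$. Thresholds attain this value. For the upper bound, draw $N$ observations and list them by repeatedly removing the compression set, continuing in any order once it is empty. By stability, a classifier trained on a subsample errs only on observations listed before the first member of that subsample. For a random subsample of size $n$, it therefore makes at least $a$ errors with probability at most $(1-a/N)^n$. Now let $N\to\infty$.
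\end{remark}

\section{Bounds that depend on the observed size}

We now allow schemes of any size, and compare the risk with a threshold $\varepsilon_j$ when $j$ points are stored. Fix $J\subseteq\{0,\dots,n-1\}$ and numbers $\varepsilon_j\in(0,1)$ with $\varepsilon_j\ge j/n$ for $j\in J$. Define
\[
\gamma=\max\Big\{\sum_{j\in J}\theta_jb(n,\varepsilon_j,j):\ \theta_j\ge0,\ \ \sum_{j\in J}\theta_jb(N,\varepsilon_j,j)\le1\ \text{ for }N=0,\dots,n\Big\}.
\]
This is the dual of the program of Campi and Garatti \cite{CG23}, as restated in \cite{GC26}, and the upper bound below is theirs. Paccagnan and Tirlea \cite{PT} proved equality for one family of thresholds. We prove equality up to a constant for all thresholds.

\begin{theorem}\label{post}
With the supremum taken over all realizable problems and all stable schemes,
\[
\gamma\ \lesssim\ \sup P\big(|\kappa(S_n)|\in J,\ R(\hat f_n)>\varepsilon_{|\kappa(S_n)|}\big)\ \le\ \gamma.
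\]
\end{theorem}

Thresholds below $j/n$ need not be considered, since $\varepsilon_j=j/n$ for a single $j$ already gives $\gamma=1$.

Say that a cell has \emph{type} $(u,x)$ if it reads $u$ elements and has weight $x$. The \emph{density} of a collection of cells of this type is their expected number, over the seed, divided by $\binom ux$. If $S$ contains each element independently with probability $p$, the probability of the collection is its density times $b(u,p,x)$. In particular, if a probe always reads exactly $u$ elements, then its cells of each type $(u,x)$ have density $1$. This is because the polynomials $b(u,\cdot,x)$ are linearly independent and sum to $1$.

\begin{lemma}\label{dense}
For every integer $x\ge0$ and all sufficiently large $u$, there is a probe on at most $9u/8$ elements whose cells of type $(u,x)$ have density $\gtrsim\sqrt{1+x}$.
\end{lemma}
\begin{proof}
If $x<48$, read $u$ fixed elements. Otherwise put $g=\lfloor u/x\rfloor$, and let $m$ be the largest power of $K$ with $48m^2\le x$. Read $u-gm^2$ fixed elements. If their weight $x'$ satisfies $|x-x'-m^2|\le m$, run the probe of Lemma \ref{hit} for the value $(m^2,x-x')$. The ground set has at most $u+6gm^2\le9u/8$ elements. For $p=1/g$, the type $(u,x)$ has probability $\gtrsim qm/\sqrt x\gtrsim1$, while $b(u,1/g,x)\lesssim x^{-1/2}$.
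\end{proof}

\begin{proof}[Proof of Theorem \ref{post}]
By Lemma \ref{sub}, the numbers $\theta_j=P(|\kappa(S_n)|=j,\,R(\hat f_n)>\varepsilon_j)/b(n,\varepsilon_j,j)$ are feasible. This gives the upper bound. For the lower bound, take an optimal $\theta$. Its constraints hold for all $N\ge0$, since $b(N,\varepsilon_j,j)$ is nonincreasing for $N\ge n\ge j/\varepsilon_j$.

\emph{Step 1. Stages.} For $s\in\Z$ define $t_s$ by $t_s/(1-t_s)=2^s$. Assign each $j\in J\setminus\{0\}$ to the \emph{stage} $s$ for which $2^{s+1}\le\varepsilon_j/(1-\varepsilon_j)<2^{s+2}$. With $t=t_s$, we then have
\begin{equation}\label{odds}
1\le\frac{\varepsilon_j}t\le4,\qquad1\le\frac{1-t}{1-\varepsilon_j}\le4,\qquad\frac{1-\varepsilon_j}2\le1-\frac t{\varepsilon_j}\le3(1-\varepsilon_j).
\end{equation}
The number $\varepsilon'=\varepsilon_j+(\varepsilon_j-t)/8$ satisfies $\varepsilon'\le\frac98\varepsilon_j$ and $1-\varepsilon'\ge\frac58(1-\varepsilon_j)$. Hence $\varepsilon'<t_{s+3}$.

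Suppose that $j=0$ contributes at least $\gamma/4$ to the objective. Since $\theta_0\le1$, it suffices to use the probe that reads a fixed set of probability slightly above $\varepsilon_0$. Otherwise the stages in one residue class modulo $3$ contribute at least $\gamma/4$, and we discard all other indices.

\emph{Step 2. Windows.} Let $j$ belong to stage $s$. Put $t=t_s$, $v=j(1-\varepsilon_j)$, $\sigma_j=\sqrt{1+v}$ and $\bar x=jt/\varepsilon_j$. Let $X_j$ be the set of integers in $[\bar x,(\bar x+2\sqrt v)\wedge j]$. By \eqref{odds}, $v/2\le j-\bar x\le3v$. Since $1\wedge3v\le2\sqrt v$, the set $X_j$ contains $\lceil\bar x\rceil$. It follows that $|X_j|\gtrsim\sigma_j$, and that $\sqrt{1+j-x}\gtrsim\sigma_j$ for $x\in X_j$.

Let $x,x'\in X_j$ and $N=\lfloor x'/t\rfloor$. Then $N\ge j$, $Nt\simeq j$ and $0\le x'-Nt\le1\wedge x'(1-t)\le2\sqrt v$. So each of the three binomial laws below has variance of order $v$ and is evaluated within $8\sqrt v$ of its mean. By Lemma \ref{binom},
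\begin{equation}\label{three}
b(N,\varepsilon_j,j)\gtrsim\sigma_j^{-1},\qquad b(N,t,x)\gtrsim\sigma_j^{-1},\qquad b(j,t/\varepsilon_j,x)\gtrsim\sigma_j^{-1}.
\end{equation}

\emph{Step 3. The probe.} Take a domain of $D$ points. From now on, $o(1)$ refers to $D\to\infty$. Put $r_s=\lfloor t_sD\rfloor$ and $u_j=\lfloor\varepsilon_jD\rfloor+j+1$. For $j$ in stage $s$ and $x\in X_j$, Lemma \ref{dense} gives a probe for the type $(u_j-r_s,j-x)$ with some density $\Gamma_{j,x}\gtrsim\sigma_j$. Let $\eta>0$ be a small absolute constant.

Go through the nonempty stages in increasing order. At stage $s$, read further elements until exactly $r_s$ have been read in total, and let $x$ be the total weight. Select at most one index $j$ of this stage, choosing each $j$ with $x\in X_j$ with probability $\eta\theta_j/\Gamma_{j,x}$. This is possible for small $\eta$, because by \eqref{three} these probabilities have sum $\lesssim\eta\sum_j\theta_jb(\lfloor x/t_s\rfloor,\varepsilon_j,j)\le\eta$. Run the selected probe on unread elements, and \emph{stop at $j$} if it attains its type. In all other cases go on to the next stage. Since $\varepsilon'<t_{s+3}$, for large $D$ there are enough unread elements, and at most $r_{s+3}$ have been read when stage $s$ ends.

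\emph{Step 4. Densities.} Fix $j$ in stage $s$, and put $t=t_s$. Let $a(x)$ be the density of the cells of type $(r_s,x)$ with which stage $s$ makes its selection. The cells that stop at $j$ have type $(u_j,j)$ and density
\begin{equation}\label{dj}
d_j=\eta\theta_j\sum_{x\in X_j}a(x)\,\frac{\binom{r_s}x\binom{u_j-r_s}{j-x}}{\binom{u_j}j}.
\end{equation}
Extend the cells that stopped in earlier stages by reading on until $r_s$ elements have been read. Together with the cells that reach stage $s$, they form a probe that always reads $r_s$ elements. So $a(x)\le1$, which gives $d_j\le\eta\theta_j$. The same bound holds in every stage. Summing over the indices $i$ of earlier stages, we get
\[
1-a(x)=\sum_id_i\frac{\binom{u_i}i\binom{r_s-u_i}{x-i}}{\binom{r_s}x}\le\eta\varphi(x)+o(1),\qquad\varphi(x)=\sum_i\theta_ib(x,\varepsilon_i/t,i).
\]
For every $N$ we have $\sum_xb(N,t,x)\varphi(x)=\sum_i\theta_ib(N,\varepsilon_i,i)\le1$. By \eqref{three}, $\sum_{x\in X_j}\varphi(x)\lesssim\sigma_j\lesssim|X_j|$. Thus $\sum_{x\in X_j}a(x)\ge|X_j|/2$ for small $\eta$ and large $D$. The fraction in \eqref{dj} tends to $b(j,t/\varepsilon_j,x)\gtrsim\sigma_j^{-1}$, and so $d_j\gtrsim\theta_j$.

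Finally, use the stable scheme defined by this probe, with the uniform distribution. A cell that stops at $j$ stores $j$ points and has risk $(u_j-j)/D>\varepsilon_j$. Averaged over the seed, $S_n$ falls in such a cell with probability at least
\[
d_j\binom{u_j}j\frac{n!}{(n-j)!}D^{-j}\Big(1-\frac{u_j}D\Big)^{n-j}=d_j\big(b(n,\varepsilon_j,j)+o(1)\big).
\]
Summing over $j$ and fixing the best seed completes the proof.
\end{proof}

\section{Applications and comparisons}\label{appl}

\subsubsection*{The optimal PAC bound}
\begin{corollary}
Let $k\ge2$ and $k/n\le\varepsilon\le1/2$. Then $T(n,k,\varepsilon)\simeq e^{-n\kl(k/n,\varepsilon)}$. Consequently, there is an absolute constant $C$ such that the guarantee $P(R(\hat f_n)>\varepsilon)\le\delta$
\begin{itemize}
\item holds for every stable scheme of size $k$ if $n\,\kl(k/n,\varepsilon)\ge\ln(1/\delta)+C$;
\item fails for some stable scheme of size $k$ if $n\,\kl(k/n,\varepsilon)\le\ln(1/\delta)-C$.
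\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorem \ref{main}, identity \eqref{tilt} and $b(n,k/n,k)\simeq k^{-1/2}$.
\end{proof}

The results of \cite{Zh,BHMZ} concern the order of the risk, and so leave a constant factor in the exponent of the tail. The corollary determines the exponent up to an additive constant.

\subsubsection*{Comparison with the binomial tail}
Let $k\ge2$ and $k/n<\varepsilon\le1/2$. For $1\le j\le k$ we have $b(n,\varepsilon,j-1)/b(n,\varepsilon,j)\le k/(n\varepsilon)$. Summing a geometric series and applying Theorem \ref{main}, we obtain
\[
\frac{T(n,k,\varepsilon)}{P(\Bin(n,\varepsilon)<k)}\gtrsim\frac{n\varepsilon-k}{\sqrt k},\qquad
\frac{T(n,k,\varepsilon)}{P(\Bin(n,\varepsilon)\le k)}\gtrsim\sqrt k\,\Big(1-\frac k{n\varepsilon}\Big).
\]
By the first inequality, the bound of \cite{CG08,Ca} fails for stable schemes by an unbounded factor already when $k=2$. By the second, allowing one extra point does not repair it.

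A shift by $o(\sqrt k)$ does not repair it either. Fix $x>0$, and let $n\varepsilon=k+x\sqrt k$ with $k\to\infty$ and $k/n\to0$. Then $T(n,k,\varepsilon)$ is eventually of order $e^{-x^2/2}$. On the other hand, $P(\Bin(n,\varepsilon)\le k+o(\sqrt k))$ tends to the standard Gaussian tail at $x$, which is at most $e^{-x^2/2}/x$.

\subsubsection*{The remaining constant}
The constant $c$ given by our proof is very small, and we have not determined its best value. In particular, we do not know whether the ratio of $T(n,k,\varepsilon)$ to the upper bound $b(n,\varepsilon,k)/\max_{k\le N\le n}b(N,\varepsilon,k)$ tends to $1$ as $k(1-\varepsilon)\to\infty$.

\begin{thebibliography}{00}
\bibitem{Be} \emph{G. O. Berger.} Improved compression bounds for scenario decision making. arXiv:2501.08884, 2025.
\bibitem{BHMZ} \emph{O. Bousquet, S. Hanneke, S. Moran, N. Zhivotovskiy.} Proper learning, Helly number, and an optimal SVM bound. Conference on Learning Theory, 2020.
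\bibitem{Ca} \emph{G. C. Calafiore.} Exact risk-complexity laws for projective boundaries in scenario optimization and distribution-free certification. arXiv:2609.01355, 2026.
\bibitem{CG08} \emph{M. C. Campi, S. Garatti.} The exact feasibility of randomized solutions of uncertain convex programs. SIAM Journal on Optimization, 19(3):1211--1230, 2008.
\bibitem{CG23} \emph{M. C. Campi, S. Garatti.} Compression, generalization and learning. Journal of Machine Learning Research, 24, 2023.
\bibitem{EHR} \emph{P. Erd\H{o}s, A. Hajnal, R. Rado.} Partition relations for cardinal numbers. Acta Math. Acad. Sci. Hungar., 16:93--196, 1965.
\bibitem{FW} \emph{S. Floyd, M. Warmuth.} Sample compression, learnability, and the Vapnik--Chervonenkis dimension. Machine Learning, 21:269--304, 1995.
\bibitem{Found} Foundations and limits of risk guarantees for scenario decisions. arXiv:2612.34351, 2026.
\bibitem{GC25} \emph{S. Garatti, M. C. Campi.} Non-convex scenario optimization. Mathematical Programming, 557--608, 2025.
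\bibitem{GC26} \emph{S. Garatti, M. C. Campi.} Learning by compression: risk estimates attain the law-of-large-numbers rate. arXiv:2610.13442, 2026.
\bibitem{HK} \emph{S. Hanneke, A. Kontorovich.} Stable sample compression schemes: new applications and an optimal SVM margin bound. Algorithmic Learning Theory, 2021.
\bibitem{KNPV} \emph{Z. Kir\'aly, Z. L. Nagy, D. P\'alv\"olgyi, M. Visontai.} On families of weakly cross-intersecting set-pairs. Fundamenta Informaticae, 117:189--198, 2012.
\bibitem{OW} \emph{R. O'Donnell, K. Wimmer.} Approximation by DNF: examples and counterexamples. ICALP, 2007.
\bibitem{PT} \emph{D. Paccagnan, M. Tirlea.} Preferent compression bounds are tight. arXiv:2609.36030, 2026.
\bibitem{Tu} \emph{Zs. Tuza.} Inequalities for two set systems with prescribed intersections. Graphs and Combinatorics, 3:75--80, 1987.
\bibitem{Zh} \emph{N. Zhivotovskiy.} Optimal learning via local entropies and sample compression. Conference on Learning Theory, 2017. arXiv:1706.01124.
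\end{thebibliography}
\end{document}
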